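# Optimal asymptotic representations in robust low-rank data matrix approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and He [*Ann. Statist.* **42** (2014) 190–210] gave a Bahadur representation for a trimmed estimate of the column effects in a low-rank model with random row effects. Their theory fixes the number $m$ of columns and contains no outliers. We let $m$ grow, allow $k$ of the $n$ rows to be replaced by outliers, and assume only $q\ge4$ moments. We construct an estimate whose linear functionals have the influence function of the ordinary singular value decomposition, with a remainder of order $\sqrt m/n+(k/n)^{1-2/q}$. No estimate has a remainder of smaller order. In particular, a uniform representation with remainder $o_p(n^{-1/2})$ exists if and only if $m=o(n)$ and $k=o(n^{(q-4)/(2q-4)})$. The lower bound also answers, in the negative, a question of Koltchinskii, Löffler and Nickl on efficient estimation when the effective rank is of order $n$. As an application, we obtain a test of unidimensionality for wide and contaminated data matrices.

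## 1. Introduction

Robust inference asks two things of an estimate. A few gross errors should not move it far, and its sampling distribution should be known well enough to calibrate a test [Huber and Ronchetti (2009)]. In fixed dimension, the second requirement is usually met through a Bahadur representation, which writes the estimation error as an average of independent terms plus a negligible remainder. In high dimensions, the two requirements have mostly been studied separately.

We study them together for the low-rank approximation of an $n\times m$ data matrix, a task usually given to the singular value decomposition (SVD). The rows follow the model

$$
y_i=\sum_{j=1}^r\theta_{ji}\phi_j+\varepsilon_i=\Phi\theta_i+\varepsilon_i,\qquad i=1,\ldots,n. \tag{1.1}
$$

The column effects $\phi_1,\ldots,\phi_r$ are orthonormal, and the errors have uncorrelated components of equal variance. The row effects $\theta_i$ are random and need not be identically distributed. We observe $x_1,\ldots,x_n$, which agree with $y_1,\ldots,y_n$ in all but at most $k$ rows.

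Feng and He (2014) estimated $\Phi$ by trimmed least squares. Their Theorem 3.1 is a Bahadur representation with remainder $o_p(n^{-1/2})$ for fixed $m$, symmetric errors, smooth densities and $k=0$. Its leading term involves both the trimming weights and the error of an initial estimate.

Later work allows the dimension to grow when there are no outliers. For independent and identically distributed (i.i.d.) normal rows, Koltchinskii, Löffler and Nickl (2020) estimate $u^T\phi_j$ efficiently when the effective rank is $o(n)$, building on Koltchinskii and Lounici (2016). Bao et al. (2022) obtain limit laws for sample eigenvectors when $m$ is proportional to $n$, for data generated from independent entries with moments of all orders. Koltchinskii and Li (2023) and Chang and Kuchibhotla (2026) debias general smooth functionals by higher-order expansions. In its matrix examples, the latter paper obtains asymptotic normality for i.i.d. rows with four moments when $m\log^2n=o(n)$.

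When outliers are present, Abdalla and Zhivotovskiy (2026) and Oliveira and Rico (2024) estimate the covariance matrix at the optimal operator-norm rate, which in our setting is $\sqrt{m/n}+(k/n)^{1-2/q}$. This rate is much larger than $n^{-1/2}$ when $m$ grows, and it comes with no limit law. Normal approximations under contamination are available for trimmed means [Resende (2024), Oliveira, Orenstein and Rico (2025)]. These concern expectations, and they do not address the bias of a nonlinear functional such as an eigenvector.

Our main result is a representation for a robust estimate of $u^T\phi_j$ with remainder

$$
O_p\{\sqrt m/n+(k/n)^{1-2/q}\},
$$

together with a matching lower bound for all estimates. No symmetry, density or independence of coordinates is needed, and $m$ may be replaced by the effective rank. To our knowledge, this is the first such representation in growing dimension under contamination. For $k=0$, it reaches the full range $m=o(n)$ under four moments, with no logarithmic loss, and the lower bound shows that this range cannot be enlarged.

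Two restrictions should be noted. We use the isotropic error covariance of model (1.1), whereas several of the papers above allow a general covariance. Also, an outlier may depend on the parameters and on the row that it replaces, but not on the other rows. This covers Huber's model, but it is narrower than the fully adaptive contamination allowed in the papers just cited.

Section 2 describes the estimate. Section 3 gives its representation and the lower bounds, and Section 4 treats the test of unidimensionality. The assumptions are collected in Appendix A and the proofs in Appendix B.

## 2. Estimation procedure

Under the conditions of Appendix A,

$$
\Sigma:=n^{-1}\sum_{i=1}^n\mathbb E(y_iy_i^T)=M+\sigma^2I_m,\qquad M=\Phi\Lambda\Phi^T,\qquad \Lambda=\operatorname{diag}(\lambda_1,\ldots,\lambda_r).
$$

Let $V$ be any $m\times r$ matrix for which $\Phi^TV$ is invertible. The equations

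$$
V^TM^2Vc=\lambda V^TMVc,\qquad c^TV^TM^2Vc=1
$$

have the solutions $\lambda=\lambda_j$, $c_j=\pm\lambda_j^{-1}(\Phi^TV)^{-1}e_j$, where $e_j$ is the $j$th coordinate vector. Hence $MVc_j=\pm\phi_j$ exactly, however inaccurate $V$ may be. It is therefore enough to estimate $u^TMV$, $V^TMV$ and $V^TM^2V$.

We take the rank $r$ and the upper bound $k$ as known. Give each row an independent label, uniform on $\{1,2,3,4\}$, and let $I_\ell$ be the set of rows with label $\ell$. For $a,b\in\mathbb R^m$, put

$$
T_\ell(a,b)=\frac4n\sum_{i\in I_\ell}{}'\,(a^Tx_i)(b^Tx_i).
$$

The prime means that the $k$ terms largest in absolute value are omitted. Ties are always broken by the row index. For matrices $A$ and $B$, the matrix $T_\ell(A,B)$ is obtained by applying $T_\ell$ to each pair of columns.

**Step 0.** Initial estimates from $I_1$.

- (I1) Choose an integer $h$. Let $F(Z)$ be $4/n$ times the sum of $x_i^TZx_i$ over $I_1$, with the $h$ largest terms omitted. Maximize $F$ over $\mathcal Z=\{Z:0\preceq Z\preceq I_m,\ \operatorname{tr}Z=r\}$. Let $V_0$ hold $r$ leading orthonormal eigenvectors of a maximizer $\hat Z$.
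- (I2) Form $\lfloor m/(r+1)\rfloor$ disjoint blocks $J$ of $r+1$ columns of $I_m$. Let $\hat\sigma^2$ be the average, over the blocks, of the smallest eigenvalue of $T_1(J,J)$. Write $\hat M_\ell(A,B)=T_\ell(A,B)-\hat\sigma^2A^TB$.

**Step 1.** Refinement from $I_2$. Let $V$ be an orthonormal basis of the column space of $\hat M_2(I_m,V_0)$. For $z\in\mathbb R^m$, define the score $s(z)=\hat M_2(V_0,z)\in\mathbb R^r$.

**Step 2.** Screening of $I_3$.

- (2a) Put $w_i=0$ if row $i$ is among the $k$ largest in $I_3$ for at least one of $\|x_i\|$, $\|V^Tx_i\|$ and $\|s(x_i)\|$. Otherwise put $w_i=1$.
- (2b) Compute $W=(4/n)\sum_{i\in I_3}w_ix_ix_i^TV-\hat\sigma^2V$.

**Step 3.** Estimation from $I_4$. Put

$$
\hat A=\hat M_4(V,V),\qquad \hat G=\{\hat M_4(W,V)+\hat M_4(V,W)\}/2 .
$$

Let $c_j$ solve $\hat Gc=\lambda\hat Ac$, $c^T\hat Gc=1$, for the $j$th largest root $\lambda$. Compute $\hat M_4(u,V)c_j$.

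**Step 4.** Averaging. Carry out steps 0–3 for each of the four cyclic shifts of the labels. Choose the signs of the $c_j$ so that each vector $Vc_j$ has a nonnegative inner product with the first one. The estimate $\hat\phi_j(u)$ of $u^T\phi_j$ is the average of the four results.

Any quantity that is undefined may be given an arbitrary value. The function $F$ is concave, so (I1) is a convex program. The other steps need only sorting and linear algebra. When $m+k=o(n)$, one may take $h=\lceil\sqrt{n(m+k)}\rceil$.

The difficult quantity is $V^TM^2V$, whose plug-in estimate has a bias of order $m/n$. Multiplying two independent estimates of $MV$ removes this bias. However, the trimming errors in the $m$ coordinates may then line up with the unknown $\Phi$ and be amplified by a factor $\sqrt m$. Step 2 prevents this. The score $s(x_i)$ measures $\Phi^Tx_i$ separately for each row, and it is used only to decide which rows to keep.

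Several ingredients are borrowed. Step (I1) combines robust projection pursuit [Li and Chen (1985)] with the relaxation of Vu et al. (2013), and it is related to the packing programs of Jambulapati, Li and Tian (2020). Step 1 is a shifted subspace iteration, which Li, Zhang and Zhou (2025) use to reduce bias in distributed estimation. The trimmed sums follow Lugosi and Mendelson (2021), and step 4 is cross-fitting [Chernozhukov et al. (2018)]. Koltchinskii and Lounici (2016) correct the length of an eigenvector with independent subsamples. Screening by inner products with an estimated mean appears in robust mean testing [Canonne et al. (2023)].

**Remark 2.1.** We do not keep the weights of Feng and He (2014), because trimming on the residual norm can be inconsistent when the errors are not spherical. Let $m=2$, $r=1$ and $\phi=(-b,a)^T$ with $0<b<\alpha a$, where $\alpha<1/2$ is their trimming proportion. Let the row effects be i.i.d. normal and the error components be independent and uniform on $[-1,1]$.

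The residual is $Z=a\varepsilon_1+b\varepsilon_2$, and $\Pr(|Z|\le a-b)=1-b/a>1-\alpha$. So their limiting weight $w$, a function of $Z^2$, vanishes unless $|Z|\le a-b$. On this range, $\varepsilon_2$ is conditionally uniform given $Z$, and $\mathbb E(\phi^T\varepsilon\mid Z)=-bZ/a$. Hence

$$
\mathbb E(wZ\,\phi^Ty)=-(b/a)\,\mathbb E(wZ^2)\ne0,
$$

and $\phi$ is not an eigenvector of the limiting weighted matrix $\mathbb E(wyy^T)$. By continuity, this persists when a small normal error is added to smooth the density.

## 3. Asymptotic properties

The quantities $r$, $q$, $K$ and $\kappa$ of Appendix A are fixed. Everything else, including $m$, $k$, $u$ and the distributions, may depend on $n$, so the results hold uniformly. Let $\mathcal E$ be the event that $x_i\ne y_i$ for at most $k$ rows. With $\|\Sigma\|$ the operator norm, put

$$
d=\frac{\operatorname{tr}\Sigma}{\|\Sigma\|}\le m,\qquad
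\omega=\Big(\frac kn\Big)^{1-2/q},\qquad
\|u\|_*^2=\frac{u^T\Sigma u}{\|\Sigma\|}+\frac dm\|u\|^2\le2\|u\|^2 .
$$

### 3.1. Column effect estimates

Let $\Pi=\Phi\Phi^T$, $Q=I_m-\Pi$ and

$$
\Omega_j=\frac{Q}{\lambda_j}+\sum_{l\le r,\ l\ne j}\frac{\phi_l\phi_l^T}{\lambda_j-\lambda_l}.
$$

**Theorem 3.1.** *Assume model (1.1) and conditions (M1)–(M4) and (E1)–(E2). For each $j\le r$ there is a random sign $\varsigma_j$ such that, for every nonrandom $u\in\mathbb R^m$,*

$$
\varsigma_j\hat\phi_j(u)-u^T\phi_j=\frac1n\sum_{i=1}^n(u^T\Omega_jy_i)(\phi_j^Ty_i)+R_n, \tag{3.1}
$$

*where*

$$
R_n1_{\mathcal E}=\|u\|_*\,O_p\big(\sqrt d/n+\omega\big).
$$

*If (U) also holds, then $R_n1_{\mathcal E}=\|u\|_*\{O_p(\sqrt d/n)+o_p(\omega)\}$.*

The sign reflects only that $\phi_j$ and $-\phi_j$ cannot be distinguished. The sum in (3.1) has mean zero. It is the first-order term of the ordinary SVD applied to the *uncontaminated* matrix, and it involves neither the weights nor the initial estimates.

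For fixed $m$, the choices $u=e_1,\ldots,e_m$ give a representation of the whole vector $\phi_j$. Its remainder is $O_p(n^{-1})$ when $k=0$. With four moments and (U), the remainder is $o_p(n^{-1/2})$ for every fixed $k$.

In general, suppose that $\Pr(\mathcal E)\to1$, $d=o(n)$ and $\omega=o(n^{-1/2})$. Let $\tau_n^2$ be the average variance of the summands in (3.1). If $q>4$ and $\tau_n/\|u\|_*$ is bounded away from zero, then Lyapunov's theorem gives

$$
\sqrt n\,\{\varsigma_j\hat\phi_j(u)-u^T\phi_j\}/\tau_n\xrightarrow{d}N(0,1).
$$

For i.i.d. centered normal rows, $\tau_n^2=(\lambda_j+\sigma^2)u^T\Omega_j\Sigma\Omega_ju$, which is the efficiency bound of Koltchinskii, Löffler and Nickl (2020). If the $\lambda_j$ are of order $m\sigma^2$, as in a strong factor model, then $d$ is bounded and $m$ is unrestricted.

### 3.2. Optimality of the remainder

Let $r=1$, $m\ge3$ and $u=e_1$. Consider the class $\mathcal M_n$ of models with the following properties.

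- The $\theta_i$ are i.i.d. $N(0,1)$.
- The $\varepsilon_i$ are i.i.d., symmetric and independent of the $\theta_i$, with $1\le\sigma^2\le3/2$.
- The sign of $\phi=\phi_1$ is fixed by $e_2^T\phi\ge1/2$.
- Conditions (M1)–(M4) hold with $\kappa=2/5$ and a sufficiently large $K$ depending only on $q$.

For any estimate $\hat t$ based on $x_1,\ldots,x_n$, possibly randomized, its remainder in (3.1) is

$$
R_n(\hat t)=\hat t-e_1^T\phi-L_\phi(Y),\qquad
L_\phi(Y)=\frac1n\sum_{i=1}^ne_1^T(I_m-\phi\phi^T)y_i\,y_i^T\phi .
$$

**Theorem 3.2.** *There is $c>0$, depending only on $q$, such that for all large $n$, all $m\ge3$, all $0\le k\le n$ and every $\hat t$,*

$$
\sup_{\mathcal M_n}\ \Pr\Big[\,|R_n(\hat t)|\ge c\Big\{\frac{\sqrt{\min(m,n)}}{n}+\omega\Big\},\ \mathcal E\Big]\ge c .
$$

In $\mathcal M_n$, the effective rank $d$ is of order $m$, and the sign in Theorem 3.1 can be fixed by requiring $\hat\phi_1(e_2)>0$. So throughout the range (E1), the best possible order of the remainder is exactly $\sqrt m/n+\omega$. Moreover, *some estimate has $R_n1_{\mathcal E}=o_p(n^{-1/2})$ uniformly over $\mathcal M_n$ if and only if*

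$$
m=o(n)\qquad\text{and}\qquad k=o\big(n^{(q-4)/(2q-4)}\big).
$$

With eight moments, for example, the limits are $o(n)$ columns and $o(n^{1/3})$ outlying rows, and both can be reached at once.

In the remark following their efficiency theorem, Koltchinskii, Löffler and Nickl (2020) ask whether uniformly efficient estimates exist when the effective rank is not $o(n)$, and they suggest that this is unlikely. The next theorem confirms their expectation. In the family below, the effective rank is $(m+1)/2$ and their efficiency bound is $2\{1-(e_1^T\phi)^2\}$.

**Theorem 3.3.** *Let the observed rows be i.i.d. $N(0,I_m+\phi\phi^T)$, where $\|\phi\|=1$, $|e_1^T\phi|\le1/2$ and $e_2^T\phi\ge1/2$. If $\limsup m/n>0$, there is no sequence of estimates $\hat t_n$ for which*

$$
\frac{\sqrt n\,(\hat t_n-e_1^T\phi)}{[2\{1-(e_1^T\phi)^2\}]^{1/2}}\xrightarrow{d}N(0,1)
$$

*uniformly in $\phi$.*

## 4. Application

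We now take $r=2$ and test whether the mean matrix is unidimensional. Write $\mu_j=(\mathbb E\theta_{j1},\ldots,\mathbb E\theta_{jn})^T$. As in Feng and He (2014), the null hypothesis is $\mu_2=0$, and the test uses a given direction $a\in\mathbb R^n$ orthogonal to $\mu_1$.

Each row is used in step 3 by exactly one cyclic shift. With $V$ and $c_2$ taken from that shift, put $\gamma_i=x_i^TVc_2/\|Vc_2\|$. Define

$$
U_n=\sum_i{}'a_i\gamma_i\Big/\Big(\sum_i{}'a_i^2\gamma_i^2\Big)^{1/2},
$$

where both sums omit the $k$ rows with the largest $|a_i\gamma_i|$.

**Theorem 4.1.** *Assume (M1)–(M4), (E1)–(E2) and (D1)–(D2). Suppose that $\Pr(\mathcal E)\to1$ and $k=o(n^{(q-2)/(2q-2)})$. Then*

$$
\varsigma_2U_n-\frac{a^T\mu_2}{\sqrt n\,v_n}\xrightarrow{d}N(0,1),\qquad
v_n^2=\frac1n\sum_{i=1}^na_i^2\operatorname{Var}(\phi_2^Ty_i).
$$

The two-sided normal test based on $U_n$ thus has the correct asymptotic level. Its local power equals that of the corresponding test computed from the uncontaminated rows with $\phi_2$ known.

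Theorem 4.1 of Feng and He (2014) gives the null limit of their statistic for fixed $m$, with no outliers, and with symmetric errors and second row effects. Here no symmetry is needed, and four moments allow $k=o(n^{1/3})$ outliers whenever $d(k+1)=o(n)$.

## Appendix A: Assumptions

### A.1. Model assumptions

- (M1) The rows $y_i$ are independent, $m>r$, $\Phi^T\Phi=I_r$, $\mathbb E(\theta_i\varepsilon_i^T)=0$ and $\mathbb E(\varepsilon_i\varepsilon_i^T)=\sigma_i^2I_m$. We write $\sigma^2=n^{-1}\sum_i\sigma_i^2$.
- (M2) The matrix $n^{-1}\sum_i\mathbb E(\theta_i\theta_i^T)=\Lambda$ is diagonal. For some $\kappa>0$, $\lambda_j-\lambda_{j+1}\ge\kappa\|\Sigma\|>0$ for all $j\le r$, where $\lambda_{r+1}=0$.
- (M3) For some $q\ge4$ and $K<\infty$, $n^{-1}\sum_i\mathbb E|a^Ty_i|^q\le K^q(a^T\Sigma a)^{q/2}$ for all $a\in\mathbb R^m$.
- (M4) The pairs $(y_i,x_i)$, $i=1,\ldots,n$, are independent.

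For fixed $m$, the model conditions of Feng and He (2014) give (M1)–(M3) with $q=4$, once three requirements left implicit there are added. The error components must be uncorrelated, $\lambda_r$ must stay away from zero, and the fourth moments must be bounded on average. Condition (M4) allows fixed rows to be replaced by arbitrary vectors, and it allows each row to be altered according to its own value.

### A.2. Assumptions for Theorem 3.1

- (E1) $d/n\to0$ and $d\omega^2\to0$.
- (E2) $h/n\to0$ and $(d+k)/h\to0$.

The second part of (E1) follows from the first when $\omega=O(n^{-1/2})$. The next condition is used only in the last assertion of Theorem 3.1.

- (U) With $b_i=\|\Phi^Ty_i\|^q/\|\Sigma\|^{q/2}$, $\ \lim_{t\to\infty}\limsup_nn^{-1}\sum_i\mathbb E\{b_i1(b_i>t)\}=0$.

It holds, for example, when $m$ is fixed, the means are bounded, and the centered row effects and the errors have fixed laws with $q$ moments.

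### A.3. Assumptions for Theorem 4.1

- (D1) The vector $a$ is nonrandom, $a^T\mu_1=0$, $\|a\|^2=n$ and $\max_i|a_i|=O(1)$.
- (D2) $\mathbb E\varepsilon_i=0$, $\|\mu_2\|^2=O(\|\Sigma\|)$, and $v_n^2/\|\Sigma\|$ is bounded away from zero.

The bound on $\mu_2$ covers the null hypothesis and root-$n$ local alternatives.

## Appendix B: Proofs

The procedure is scale invariant, so for the lemmas and for Theorems 3.1 and 4.1 we take $\|\Sigma\|=1$. Put

$$
\eta=n^{-1/2}+\omega,\qquad \delta=\sqrt d\,\eta,\qquad \Delta=\hat\sigma^2-\sigma^2 .
$$

By (E1), $\delta\to0$. Constants $C$ depend only on $r,q,K,\kappa$. In these proofs, stochastic orders and statements that hold with probability tending to one are understood on $\mathcal E$. For instance, $X=O_p(b)$ means $X1_{\mathcal E}=O_p(b)$. We often use the conditional Markov inequality: if $X\ge0$ and $\mathbb E(X\mid\mathcal F)=O_p(b)$, then $X=O_p(b)$.

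Let $\mathcal F_\ell$ be generated by the labels and the pairs $(y_i,x_i)$ with $i\notin I_\ell$. Given $\mathcal F_\ell$, the rows $y_i$, $i\in I_\ell$, are independent with their original laws. Write

$$
\mathbb P_\ell g=\frac4n\sum_{i\in I_\ell}g(y_i),\qquad
\bar{\mathbb E}g=\frac1n\sum_{i=1}^n\mathbb Eg(y_i),\qquad
D_\ell=\mathbb P_\ell(yy^T)-\Sigma,\qquad \tilde D_\ell=D_\ell-\Delta I_m .
$$

For a function $g\ge0$, let $[g]_\ell^2$ be $n^{-1}$ times the sum of the $4k$ largest values of $g(y_i)^2$, $i\in I_\ell$. The functional $[\cdot]_\ell$ is monotone and subadditive. By Hölder's inequality,

$$
[g]_\ell\le2\sqrt\omega\,(\mathbb P_\ell g^q)^{1/q}. \tag{B.1}
$$

For a vector or matrix $A$ with $m$ rows, $[A]_\ell$ denotes $[g]_\ell$ with $g(z)=\|A^Tz\|$. We also put $|A|_\Sigma^2=\operatorname{tr}(A^T\Sigma A)$, so that $|A|_\Sigma\le\|A\|_F$ and $|I_m|_\Sigma=\sqrt d$.

We first prove five lemmas.

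**Lemma B.1.** *Let the finite real sequences $z$ and $z'$ agree outside a set $\mathcal O$ of at most $k$ indices. Let $\mathcal D$ index the $k$ largest $|z_i'|$, and let $S$ be the sum of the $k$ largest $|z_i|$. Then*

$$
\sum_{i\in\mathcal O\setminus\mathcal D}|z_i'|\le S,\qquad
\Big|\sum_{i\notin\mathcal D}z_i'-\sum_iz_i\Big|\le3S .
$$

*Proof.* We have $|\mathcal O\setminus\mathcal D|\le|\mathcal D\setminus\mathcal O|\le k$. Also $|z_i'|\le|z_l'|=|z_l|$ for $i\in\mathcal O\setminus\mathcal D$ and $l\in\mathcal D\setminus\mathcal O$. This gives the first bound. The difference in the second bound equals $\sum_{\mathcal O\setminus\mathcal D}z_i'-\sum_{\mathcal O\cup\mathcal D}z_i$. ∎

**Lemma B.2.** *There is a function $\zeta$ of the labels, with $1\le\zeta=O_p(1)$, such that for all $\mathcal F_\ell$-measurable matrices $A$ and $B$:*

*(a)* $\mathbb E(\|A^TD_\ell B\|_F^2\mid\mathcal F_\ell)\le\zeta n^{-1}|A|_\Sigma^2|B|_\Sigma^2$.

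*(b)* $\mathbb E(\mathbb P_\ell\|A^Ty\|^q\mid\mathcal F_\ell)\le C|A|_\Sigma^q$ *and* $\mathbb E([A]_\ell^q\mid\mathcal F_\ell)\le C\omega^{q/2}|A|_\Sigma^q$.

*(c) On $\mathcal E$, simultaneously for all $a,b\in\mathbb R^m$,* $\ |T_\ell(a,b)-a^T(\Sigma+D_\ell)b|\le12[a]_\ell[b]_\ell$.

*(d)* $\mathbb E(\|T_\ell(A,B)-A^T\Sigma B\|_F^21_{\mathcal E}\mid\mathcal F_\ell)\le C\zeta\eta^2|A|_\Sigma^2|B|_\Sigma^2$.

*Proof.* Minkowski's inequality in $L_{q/2}$ and (M3) give $\bar{\mathbb E}\|A^Ty\|^q\le K^q|A|_\Sigma^q$ for nonrandom $A$. Together with (B.1), this proves (b).

It suffices to prove (a) for vectors $a$ and $b$. By (M3) and the Cauchy–Schwarz inequality, the conditional variance of $a^TD_\ell b$ is at most $16K^4n^{-1}|a|_\Sigma^2|b|_\Sigma^2$. The conditional mean is

$$
a^T\Phi(\Lambda_{(\ell)}-\Lambda)\Phi^Tb+(\sigma_{(\ell)}^2-\sigma^2)a^Tb .
$$

Here $\Lambda_{(\ell)}$ and $\sigma^2_{(\ell)}$ are $4/n$ times the sums over $I_\ell$ of $\Lambda_i=\mathbb E(\theta_i\theta_i^T)$ and $\sigma_i^2$.

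We have $\|\Lambda_i\|_F\le\mathbb E\|\Phi^Ty_i\|^2$, and $\sigma_i^2=\mathbb E(w^Ty_i)^2$ for any unit vector $w$ orthogonal to $\Phi$. Averaging over the labels and using (M3),

$$
\mathbb E\|\Lambda_{(\ell)}-\Lambda\|_F^2\le C/n,\qquad \mathbb E(\sigma^2_{(\ell)}-\sigma^2)^2\le C\sigma^4/n .
$$

Since $\|\Phi^Ta\|\le C|a|_\Sigma$ and $\sigma\|a\|\le|a|_\Sigma$, part (a) follows.

Part (c) follows from Lemma B.1 and the Cauchy–Schwarz inequality. Because $q\ge4$, part (b) gives $\mathbb E([a]_\ell^2[b]_\ell^2\mid\mathcal F_\ell)\le C\omega^2|a|_\Sigma^2|b|_\Sigma^2$. Summing over pairs of columns gives (d). ∎

**Lemma B.3.** *The initial estimates satisfy $\Delta=O_p(\eta d/m)$ and $\|V_0V_0^T-\Pi\|_F=o_p(1)$.*

*Proof.* For each block $J$, the matrix $J^TMJ$ has order $r+1$ and rank at most $r$. So the smallest eigenvalue of $J^T\Sigma J$ is $\sigma^2$. By Weyl's inequality and Lemma B.2(d), the estimate from this block has conditional mean absolute error at most $C\sqrt\zeta\,\eta\operatorname{tr}(J^T\Sigma J)$ on $\mathcal E$. These traces add up to at most $d$, and there are at least $m/(2r+2)$ blocks. This proves the first claim.

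For the second claim we use Gaussian randomization, a device applied to related convex relaxations by Depersin and Lecué (2022). Put $t=n/\sqrt{h(d+k)}$, so that $th/n\to\infty$ and $t(d+k)/n\to0$. For $b\ge0$, let $\psi(b)=t(1-e^{-b/t})\le\min(b,t)$. If $g\sim N(0,Z)$, then

$$
\psi(y^TZy)=t\,\mathbb E_g\{1-\cos(\sqrt{2/t}\,g^Ty)\}.
$$

Let $\Theta(b)=\sup_{\|w\|\le b}|(\mathbb P_1-\bar{\mathbb E})(1-\cos w^Ty)|$. Without conditioning on the labels, $\mathbb P_1$ is a sum of $n$ independent terms with total mean $\bar{\mathbb E}$. We apply symmetrization and then the contraction inequality for Rademacher averages, each at the cost of a factor 2 [Ledoux and Talagrand (1991), Lemma 6.3 and Theorem 4.12]. With independent random signs $\epsilon_i$, this gives

$$
\mathbb E\Theta(b)\le\frac{16b}n\,\mathbb E\Big\|\sum_{i\in I_1}\epsilon_iy_i\Big\|\le8b\sqrt{d/n}.
$$

For every $Z\in\mathcal Z$, $\Pr(\|g\|>2^{l-1})\le r4^{1-l}$. Therefore

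$$
\sup_{Z\in\mathcal Z}|(\mathbb P_1-\bar{\mathbb E})\psi(y^TZy)|\le t\sum_{l\ge0}r4^{1-l}\,\Theta\big(2^l\sqrt{2/t}\big)=O_p\big(\sqrt{td/n}\big)=o_p(1).
$$

The outliers add at most $4kt/n=o(1)$ to the sum. So, uniformly over $\mathcal Z$,

$$
\frac4n\sum_{i\in I_1}\psi(x_i^TZx_i)\le\operatorname{tr}(Z\Sigma)+o_p(1)\le r+o_p(1).
$$

If a term $b=x_i^TZx_i$ is kept in $F(Z)$, then at least $h$ terms are as large. Hence $\psi(b)/t\le\{r+o_p(1)\}n/(4ht)=o_p(1)$, and so $b=\{1+o_p(1)\}\psi(b)$, uniformly in $Z$ and in the kept terms. It follows that $F(Z)\le\operatorname{tr}(Z\Sigma)+o_p(1)$ uniformly.

On the other hand, $F(\Pi)$ contains all but at most $h+k$ of the terms of $\mathbb P_1\|\Phi^Ty\|^2$. By Hölder's inequality and Lemma B.2, $F(\Pi)\ge\operatorname{tr}(\Pi\Sigma)-o_p(1)$. Since $F(\hat Z)\ge F(\Pi)$,

$$
o_p(1)\ge\operatorname{tr}\{(\Pi-\hat Z)\Sigma\}=\sum_{j}\lambda_j(1-\phi_j^T\hat Z\phi_j)\ge\frac\kappa2\|\hat Z-\Pi\|_F^2 .
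$$

The last step uses $\|\hat Z\|_F^2\le r$. Finally, $V_0V_0^T$ is a rank-$r$ projection nearest to $\hat Z$, so $\|V_0V_0^T-\Pi\|_F\le2\|\hat Z-\Pi\|_F$. ∎

Put $B_0=MV_0$. By Lemma B.3, with probability tending to one,

$$
\|B_0^Tz\|\ge(\kappa/2)\|\Phi^Tz\|\qquad\text{for all }z\in\mathbb R^m. \tag{B.2}
$$

**Lemma B.4.** *We have $\|QV\|_F=O_p(\delta)$. For $\ell=3,4$, $[V]_\ell=O_p(\sqrt\omega)$, and $[V]_\ell=o_p(\sqrt\omega)$ under (U).*

*Proof.* Lemmas B.2(d) and B.3 give $\|\hat M_2(I_m,V_0)-B_0\|_F=O_p(\delta)$. Also $QB_0=0$, and by (B.2) the smallest singular value of $B_0$ is at least $\kappa/2$. The first claim follows. The second is Lemma B.2(b).

For the third, $[V]_\ell\le[\Phi]_\ell+[QV]_\ell$, and $[QV]_\ell=O_p(\delta\sqrt\omega)$. By Hölder's inequality, for every $t>0$,

$$
[\Phi]_\ell^2\le4\omega\Big\{\frac{4kt}n+\frac1n\sum_{i=1}^nb_i1(b_i>t)\Big\}^{2/q}.
$$

Under (U), letting $n\to\infty$ and then $t\to\infty$ gives $[\Phi]_\ell^2=o_p(\omega)$. ∎

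The next lemma is the key step. It shows that the error left by screening is smaller along $\Phi$, by a factor $\sqrt d$, than the bound on its norm.

**Lemma B.5.** *Let $B=MV$. Then $W=B+\tilde D_3V+\Xi$, where*

$$
\|\Xi\|_F=O_p(\sqrt d\,\omega),\qquad \|\Phi^T\Xi\|_F\le[V]_3\,O_p(\sqrt\omega).
$$

*In particular, $\|W-B\|_F=O_p(\delta)$.*

*Proof.* Let $\mathcal A$ be the set of altered rows in $I_3$ with $w_i=1$. Let $\mathcal D$ be the set of rows in $I_3$ that are altered or have $w_i=0$. On $\mathcal E$, $|\mathcal D|\le4k$, and

$$
\Xi=\frac4n\sum_{i\in\mathcal A}x_ix_i^TV-\frac4n\sum_{i\in\mathcal D}y_iy_i^TV .
$$

For a set $\mathcal S$ of rows, write $\langle g\rangle_{\mathcal S}=\{n^{-1}\sum_{i\in\mathcal S}g(x_i)^2\}^{1/2}$. Let $\mathcal A_1\supset\mathcal A$ be the set of altered rows in $I_3$ that are not among the $k$ of largest norm. The first bound of Lemma B.1, applied to the square of each screening criterion, gives

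$$
\langle\|\cdot\|\rangle_{\mathcal A_1}\le[I_m]_3,\qquad
\langle\|V^T\cdot\|\rangle_{\mathcal A}\le[V]_3,\qquad
\langle\|s\|\rangle_{\mathcal A}\le[\,\|s\|\,]_3 . \tag{B.3}
$$

By the Cauchy–Schwarz inequality and Lemma B.2(b),

$$
\|\Xi\|_F\le8[I_m]_3[V]_3=O_p(\sqrt d\,\omega),\qquad
\|\Phi^T\Xi\|_F\le4[V]_3\big\{\langle\|\Phi^T\cdot\|\rangle_{\mathcal A}+[\Phi]_3\big\}.
$$

We have $[\Phi]_3=O_p(\sqrt\omega)$. In view of (B.2), it remains to show that $\langle\|B_0^T\cdot\|\rangle_{\mathcal A}=O_p(\sqrt\omega)$.

By Lemma B.2(c), for all $z$,

$$
\|s(z)-B_0^Tz\|\le\nu(z):=\|V_0^TD_2z\|+|\Delta|\,\|z\|+12\sqrt r\,[V_0]_2[z]_2 .
$$

Using this inequality twice, together with (B.3), we obtain

$$
\langle\|B_0^T\cdot\|\rangle_{\mathcal A}\le[\,\|s\|\,]_3+\langle\nu\rangle_{\mathcal A_1}\le[B_0]_3+[\nu]_3+\langle\nu\rangle_{\mathcal A_1}. \tag{B.4}
$$

The first term on the right is $O_p(\sqrt\omega)$ by Lemma B.2(b).

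For $[\nu]_3$, we treat the three parts of $\nu$ in turn. The matrix $D_2V_0$ is $\mathcal F_3$-measurable, and $\|D_2V_0\|_F=O_p(\sqrt{d/n})$ by Lemma B.2(a). Hence $[D_2V_0]_3=O_p(\sqrt{\omega d/n})$. Next, $|\Delta|[I_m]_3=O_p(\eta\sqrt{\omega d})$. Finally, put $f(z)=[z]_2$. The rows in $I_3$ are $\mathcal F_2$-measurable, so

$$
\mathbb E(\mathbb P_3f^q\mid\mathcal F_2)\le C\omega^{q/2}\,\mathbb P_3\|y\|^q=O_p\{(\omega d)^{q/2}\}.
$$

By (B.1), $[f]_3=O_p(\omega\sqrt d)$, while $[V_0]_2=O_p(\sqrt\omega)$. Together these bounds give $[\nu]_3=O_p(\delta\sqrt\omega)$.

For the last term in (B.4), note that $V_0$, $\Delta$, the set $\mathcal A_1$ and the vectors $x_i$, $i\in\mathcal A_1$, are all $\mathcal F_2$-measurable. The last two facts use (M4) and the definition of $\mathcal A_1$, which does not involve the scores. Lemma B.2(a),(b) and (B.3) therefore give

$$
\mathbb E(\langle\nu\rangle_{\mathcal A_1}^2\mid\mathcal F_2)\le C(\zeta/n+\Delta^2+\omega^2)\,\langle\|\cdot\|\rangle_{\mathcal A_1}^2=O_p(\delta^2\omega).
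$$

Since $\delta\to0$, the right side of (B.4) is $O_p(\sqrt\omega)$, as required. The last assertion of the lemma follows from $\|\tilde D_3V\|_F=O_p(\sqrt{d/n}+\eta)$. ∎

**Proof of Theorem 3.1.** Put $\epsilon_n=1$ in general. Under (U), use Lemma B.4 to choose $\epsilon_n\to0$ such that $[V]_3+[V]_4=O_p(\epsilon_n\sqrt\omega)$ for all four shifts. Let

$$
\rho=\epsilon_n\omega+\delta\eta\le(\epsilon_n+2\sqrt d\,\omega)\,\omega+2\sqrt d/n .
$$

By (E1), it suffices to show that $R_n=O_p(\rho\|u\|_*)$. Note that $\eta^2\le\rho=O(\eta)$.

Let $\ell\in\{3,4\}$, and let $A,A'$ be $\mathcal F_\ell$-measurable. Lemmas B.2(a) and B.3, with $(d/m)\|u\|\le\|u\|_*$, give

$$
\|A^T\tilde D_\ell A'\|_F=O_p(\eta)\|A\|_F\|A'\|_F,\qquad
\|u^T\tilde D_\ell A'\|=O_p(\eta)\|u\|_*\|A'\|_F . \tag{B.5}
$$

Every trimmed sum in step 3 has a column of $V$ as one argument. So Lemma B.2(b),(c) gives

$$
\begin{aligned}
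\hat A&=V^T(M+\tilde D_4)V+O_p(\rho),\\
\hat M_4(W,V)&=W^T(M+\tilde D_4)V+O_p(\rho),\\
\hat M_4(u,V)&=u^T(M+\tilde D_4)V+O_p(\rho\|u\|_*).
\end{aligned}
$$

The columns of $B$ lie in the span of $\Phi$. Lemma B.5 and (B.5) thus yield

$$
W^TMV=B^TB+V^T\tilde D_3B+O_p(\rho),\qquad W^T\tilde D_4V=B^T\tilde D_4V+O_p(\rho).
$$

Write $V=\Phi H+QV$ with $H=\Phi^TV$. By Lemma B.4, $H^TH=I_r+o_p(1)$. Put $N=H^{-1}$, so that $BN=\Phi\Lambda$. By (B.5), replacing $V$ by $\Phi H$ in a term containing $\tilde D_\ell$ costs $O_p(\delta\eta)$, multiplied by $\|u\|_*$ in the term with $u$. With $\Gamma_\ell=\Phi^T\tilde D_\ell\Phi$ and $\bar\Gamma=(\Gamma_3+\Gamma_4)/2$, we obtain

$$
\begin{aligned}
N^T\hat AN&=\Lambda+\Gamma_4+O_p(\rho),\\
N^T\hat GN&=\Lambda^2+\Lambda\bar\Gamma+\bar\Gamma\Lambda+O_p(\rho),\\
\hat M_4(u,V)N&=u^T\Phi\Lambda+u^T\tilde D_4\Phi+O_p(\rho\|u\|_*).
\end{aligned}\tag{B.6}
$$

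Here $\Gamma_\ell=O_p(\eta)$, $\|u^T\tilde D_4\Phi\|=O_p(\eta\|u\|_*)$ and $\|u^T\Phi\Lambda\|\le\|u\|_*$.

For small symmetric $r\times r$ matrices $X$ and $X'$, consider the equations

$$
(\Lambda^2+X')c=\lambda(\Lambda+X)c,\qquad c^T(\Lambda^2+X')c=1 .
$$

At $X=X'=0$ the roots $\lambda_1,\ldots,\lambda_r$ are simple, and (M2) confines $\Lambda$ to a compact set. By the implicit function theorem, the solution for the $j$th root is, up to sign and uniformly in $\Lambda$,

$$
e_j/\lambda_j+\chi(X,X')+O(\|X\|^2+\|X'\|^2),
$$

with $\chi$ linear. Differentiating the equations gives

$$
\chi_j=-\frac{X'_{jj}}{2\lambda_j^3},\qquad
\chi_l=\frac{X'_{lj}-\lambda_jX_{lj}}{\lambda_j\lambda_l(\lambda_j-\lambda_l)}\quad(l\ne j).
$$

We apply this to $Hc_j$, which solves the equations for the first two matrices in (B.6). For some sign $\varsigma$,

$$
\varsigma\Phi^TVc_j=e_j/\lambda_j+O_p(\eta),\qquad \|c_j\|=O_p(1), \tag{B.7}
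$$

and

$$
\varsigma\hat M_4(u,V)c_j=u^T\phi_j+\frac{u^T\tilde D_4\phi_j}{\lambda_j}+u^T\Phi\Lambda\,\chi(\Gamma_4,\Lambda\bar\Gamma+\bar\Gamma\Lambda)+O_p(\rho\|u\|_*). \tag{B.8}
$$

By (B.7) and Lemma B.4, $\varsigma Vc_j=\phi_j/\lambda_j+o_p(1)$. Hence, with probability tending to one, step 4 makes $\varsigma$ the same for all four shifts. We take $\varsigma_j$ to be the sign for the first shift.

The first-order part of (B.8) is a nonrandom linear function of $(\tilde D_3,\tilde D_4)$. Over the four shifts, each of these two matrices averages to

$$
\tilde D=n^{-1}\sum_{i=1}^ny_iy_i^T-\Sigma-\bar\Delta I_m,
$$

where $\bar\Delta$ is the average of the four values of $\Delta$. With $\Gamma=\Phi^T\tilde D\Phi$, the averaged first-order part is

$$
\frac{u^T\tilde D\phi_j}{\lambda_j}-\frac{u^T\phi_j\,\Gamma_{jj}}{\lambda_j}+\sum_{l\ne j}\frac{\lambda_l\,u^T\phi_l\,\Gamma_{lj}}{\lambda_j(\lambda_j-\lambda_l)}=u^T\Omega_j\tilde D\phi_j .
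$$

The equality follows from $\tilde D\phi_j=Q\tilde D\phi_j+\sum_l\phi_l\Gamma_{lj}$. Since $\Omega_j\phi_j=0$ and $\phi_j$ is an eigenvector of $\Sigma$, the terms in $\Sigma$ and $\bar\Delta$ vanish. What remains is the sum in (3.1). ∎

**Proof of Theorem 3.2.** It suffices to obtain each of the two terms separately. We condition on any randomization in $\hat t$.

(i) *The dimension term.* Take $x_i=y_i$ and $\varepsilon_i\sim N(0,I_m)$. Let $b=\min(m-2,\lfloor n/4\rfloor)$, so that $b\ge\min(m,n)/8$. Draw independent uniform signs $\xi_1,\ldots,\xi_b$, and set

$$
\phi=\big(0,\sqrt{1-b/n},\,\xi_1/\sqrt n,\ldots,\xi_b/\sqrt n,\,0,\ldots,0\big)^T .
$$

Let $Y_1$ be the first column of the data matrix $Y$, and let $Y_*$ consist of columns $3,\ldots,b+2$.

Given $Y$ and $\theta=(\theta_1,\ldots,\theta_n)$, the signs are independent. The log odds of $\xi_l$ are $2\beta_l$, where $\beta_l=n^{-1/2}\sum_i\theta_iy_{i,l+2}$. Draw a second sign vector $\xi'$ independently from this conditional law, and let $\phi'$ be the corresponding unit vector. Then $(Y,\phi')$ has the same law as $(Y,\phi)$.

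Since $\mathbb E\beta_l^2=2+2/n\le4$, there is an absolute constant $c_1>0$ such that

$$
\Pr(\xi_l\ne\xi_l')=\mathbb E\{1/(2\cosh^2\beta_l)\}\ge c_1 .
$$

The number $n_*$ of disagreements is at most $b$, so $\Pr(n_*\ge c_1b/2)\ge c_1/2$.

The smallest singular value of an $n\times b$ standard normal matrix is at least $\sqrt n-\sqrt b-t$ with probability at least $1-e^{-t^2/2}$ [Davidson and Szarek (2001), Theorem II.13]. Given $\phi$, the rows of $Y_*$ are i.i.d. centered normal with covariance $\succeq I_b$. Hence, with probability at least $1-e^{-n/32}$,

$$
\|Y(\phi-\phi')\|\ge(\sqrt n/4)\|\phi-\phi'\|=\sqrt{n_*}/2 .
$$

The column $Y_1$ is standard normal and independent of $(\phi,\phi',Y_*)$. Given these variables,

$$
L_\phi(Y)-L_{\phi'}(Y)=n^{-1}Y_1^TY(\phi-\phi')
$$

is therefore centered normal with standard deviation $\|Y(\phi-\phi')\|/n$. So, for large $n$ and an absolute constant $c_2>0$, its absolute value exceeds $2c_2\sqrt b/n$ with probability at least $2c_2$.

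On that event, $\hat t$ is at distance at least $c_2\sqrt b/n$ from $L_\phi(Y)$ or from $L_{\phi'}(Y)$. These two possibilities have equal probability, and $e_1^T\phi=0$. Thus, for some value of $\phi$,

$$
\Pr\{|R_n(\hat t)|\ge c_2\sqrt b/n\}\ge c_2 . \tag{B.9}
$$

(ii) *The contamination term.* Let $k\ge1$. For a constant $A\ge4$ to be chosen, put $p=k/(An)$ and $t=p^{1-2/q}$, so that $p\le t\le1/2$. Let $\phi=e_2$ and $\phi'=te_1+\sqrt{1-t^2}\,e_2$, and define

$$
\Sigma_0=I_m+\phi\phi^T-\phi'\phi'^T,\qquad \Sigma_1=p^{-1}\{(1+t)I_m-(1-p)\Sigma_0\}.
$$

The eigenvalues of $\Sigma_0$ lie in $[1-t,1+t]$. Hence $\Sigma_1\succeq0$ and $\|\Sigma_1\|\le3t/p=3p^{-2/q}$.

The first model has uncontaminated $N(0,I_m+\phi\phi^T)$ rows. In the second model, $y_i=\theta_i\phi'+\varepsilon_i$. Here the $\pi_i$ are independent Bernoulli($p$) variables, and $\varepsilon_i\sim N(0,\Sigma_{\pi_i})$ given $\pi_i$. The error covariance is $(1+t)I_m$, and (M3) holds because $p\|\Sigma_1\|^{q/2}\le3^{q/2}$. Put $x_i=y_i$ if $\pi_i=0$, and otherwise let $x_i$ be a fresh $N(0,I_m+\phi\phi^T)$ vector. Both models belong to $\mathcal M_n$, and the observed matrix $X$ has the same law in both.

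On the probability space of the second model, put

$$
R=\hat t(X)-L_\phi(X),\qquad R'=\hat t(X)-t-L_{\phi'}(Y).
$$

Then $R'$ is the remainder in the second model, and $R$ has the law of the remainder in the first. Their difference $D=R-R'=t+L_{\phi'}(Y)-L_\phi(X)$ has mean $t$.

The variable $D-t$ is an average of $n$ i.i.d. centered terms. Given $\pi_i=0$, the $i$th term is a quadratic form in two normal coordinates with coefficients $O(t)$. Given $\pi_i=1$, its second moment is $O(t^2/p^2)$. Therefore, with absolute constants $C_1$ and $C_2$,

$$
\mathbb ED^2\le t^2+C_1t^2/(np)\le C_2At^2 .
$$

Let $n_1=\sum_i\pi_i$. Then $\Pr(n_1>k)\le\mathbb E\{n_1(n_1-1)\}/k^2\le A^{-2}$. Fix $A\ge\max(4,16C_2)$. By the Cauchy–Schwarz inequality,

$$
\mathbb E\{|D|1(n_1\le k)\}\ge t-t\sqrt{C_2/A}\ge3t/4 .
$$

A second application gives

$$
\Pr(|D|\ge t/2,\ n_1\le k)\ge(t/4)^2/\mathbb ED^2\ge1/(16C_2A).
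$$

On this event, $\mathcal E$ occurs and $\max(|R|,|R'|)\ge t/4\ge\omega/(4A)$. One of the two models thus gives the required bound. ∎

**Proof of Theorem 3.3.** Suppose that such estimates exist, and pass to a subsequence on which $m/n$ is bounded away from zero. By (B.9), there are vectors $\phi=\phi^{(n)}$ with $e_1^T\phi=0$ and $e_2^T\phi\ge\sqrt3/2$ under which $\sqrt n(\hat t_n-L_\phi)$ does not tend to zero in probability along any further subsequence. We derive a contradiction by adapting the usual proof that efficient estimates are asymptotically linear [van der Vaart (1998), Chapter 8].

For fixed $t$, the vector $\phi_t=\cos(t/\sqrt n)\phi+\sin(t/\sqrt n)e_1$ belongs to the family for large $n$. Under $\phi$, the variables $y_{i1}$ and $\phi^Ty_i$ are independent, with laws $N(0,1)$ and $N(0,2)$. The log likelihood ratio of $\phi_t$ to $\phi$ is

$$
\frac14\sum_{i=1}^n\{(\phi_t^Ty_i)^2-(\phi^Ty_i)^2\}=\frac t2\sqrt n\,L_\phi-\frac{t^2}4+o_p(1).
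$$

Along a further subsequence, $(\sqrt n\,\hat t_n,\sqrt n\,L_\phi)$ converges in law under $\phi$ to a pair $(S_1,S_2)$ with $N(0,2)$ marginals. The limiting likelihood ratio $\exp(tS_2/2-t^2/4)$ has mean one. By Le Cam's third lemma [van der Vaart (1998), Theorem 6.6], the limit of $\sqrt n\,\hat t_n$ under $\phi_t$ is the law of $S_1$ reweighted by this ratio. By uniformity, that limit is $N(t,2)$. Hence

$$
\mathbb E\{S_1\exp(tS_2/2-t^2/4)\}=t\qquad\text{for all }t .
$$

The normal marginals justify differentiation at $t=0$, which gives $\mathbb E(S_1S_2)=2$. So $\mathbb E(S_1-S_2)^2=0$, and $\sqrt n(\hat t_n-L_\phi)\to0$ in probability along the subsequence. This is the desired contradiction. ∎

**Proof of Theorem 4.1.** Fix a shift, and let $\hat v=\varsigma_2Vc_2/\|Vc_2\|$. By (B.7) and Lemma B.4,

$$
\hat v=\phi_2+\Phi\alpha+QV\beta,\qquad \|\alpha\|=O_p(\delta),\qquad \|\beta\|=O_p(1).
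$$

For $i\in I_4$, put $z_i=a_i\hat v^Ty_i$.

The sum $\sum_{i\in I_4}a_i\Phi^Ty_i$ has mean $(0,a^T\mu_2/4)^T=O(\sqrt n)$ and variance $O(n)$, where the randomness includes the labels. Given $\mathcal F_4$, the sum $\sum_{i\in I_4}a_iV^TQy_i$ has mean zero and second moment $O(n\|QV\|_F^2)$. Combining the four shifts, and using Lemma B.2(b) for the second bound, we obtain

$$
\sum_{i=1}^n(z_i-a_i\phi_2^Ty_i)=O_p(\sqrt n\,\delta),\qquad
\sum_{i=1}^n|z_i-a_i\phi_2^Ty_i|^q=O_p(n\delta^q).
$$

In particular, $\sum_i|z_i|^q=O_p(n)$.

The sequences $(\varsigma_2a_i\gamma_i)$ and $(z_i)$ differ in at most $k$ places. By Lemma B.1 and Hölder's inequality,

$$
\varsigma_2\sum_i{}'a_i\gamma_i=\sum_iz_i+O_p(k^{1-1/q}n^{1/q}),\qquad
\sum_i{}'a_i^2\gamma_i^2=\sum_iz_i^2+O_p(n\omega).
$$

The condition on $k$ makes these errors $o_p(\sqrt n)$ and $o_p(n)$, respectively.

By (M3) and (D1)–(D2), $n^{-1}\sum_ia_i^2(\phi_2^Ty_i)^2=v_n^2+o_p(1)$. Lyapunov's theorem shows that $\{\sum_ia_i\phi_2^Ty_i-a^T\mu_2\}/(\sqrt n\,v_n)$ is asymptotically standard normal. Since $a^T\mu_2/(\sqrt n\,v_n)$ is bounded and $\Pr(\mathcal E)\to1$, the result follows from Slutsky's lemma. ∎
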